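\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\title[Extremal functions with vanishing condition: a short proof]
{A short construction of extremal functions with vanishing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Littmann and Spanier found the optimal majorant and minorant of exponential
type for the truncation of $(x^2+a^2)^{-1}$ in the metric of a de Branges
space. We give a short proof of their theorem under weaker hypotheses. The
extremal functions are defined by a single integral, and the one-sided
inequalities follow from two facts: the Poisson kernel has mass one, and the
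chords of a convex function have increasing slopes. We also obtain the optimal
majorant and minorant of the Heaviside function that vanish at $ia$, working
only in the Paley--Wiener space.
\end{abstract}

\maketitle

\section{Results}

For $\delta\ge0$, let $\mc{A}(\delta)$ be the set of entire functions $F$ with
$F(z)=O_\varepsilon(e^{(\delta+\varepsilon)|z|})$ for each $\varepsilon>0$. We
put $F^*(z)=\overline{F(\bar z)}$ and call $F$ \textsl{real entire} if
$F=F^*$. Throughout, $a>0$ is fixed, $x_+^0$ is the indicator function of
$[0,\infty)$, and
\[
t_a(x)=\frac{x_+^0}{x^2+a^2}.
\]

The problem of enclosing $x_+^0$ between two functions of $\mc{A}(\delta)$ at
minimal $L^1$-distance was solved by Beurling and Selberg, see \cite{V}, and
for de Branges measures by Holt and Vaaler \cite{HV}. Motivated by explicit
formulas for $L$-functions, Kelly \cite{K} studied majorants that must also
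vanish at a given non-real point. Littmann and Spanier \cite{LS} found the
optimal majorant and minorant of $x_+^0$ when that point is $ia$. Division by
$z^2+a^2$ turns this into a weighted problem for $t_a$, which their main
theorem solves for a large class of weights.

To state it we recall some notation from \cite{B}. A \textsl{Hermite--Biehler
function} is an entire function $E$ with $|E^*|<|E|$ in the upper half plane
$\C^+$. A function analytic in $\C^+$ has \textsl{bounded type} if it is a
ratio of bounded analytic functions there. Its \textsl{mean type} is then
$v(F)=\limsup_{y\to\infty}y^{-1}\log|F(iy)|$, and mean types add under
multiplication \cite[Theorems 9 and 10]{B}. The Hilbert space $\mc{H}(E)$
consists of the entire $F$ for which
\[
\|F\|_E^2=\int_\R|F(x)|^2\,\frac{dx}{|E(x)|^2}<\infty
\]
and both $F/E$ and $F^*/E$ have bounded type and mean type at most $0$. With
$A=\frac12(E+E^*)$ and $B=\frac i2(E-E^*)$, its reproducing kernel is
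\cite[Theorem 19]{B}
\begin{equation}\label{kernel}
K(w,z)=\frac{B(z)A(\bar w)-A(z)B(\bar w)}{\pi(z-\bar w)}.
\end{equation}

\begin{theorem}\label{T1}
Let $E$ be a Hermite--Biehler function of bounded type and mean type $\tau$ in
$\C^+$, with $E(0)\neq0$ and $E^*(z)=E(-z)$. Every pair
$F^\pm\in\mc{A}(2\tau)$ with $F^-\le t_a\le F^+$ on $\R$ satisfies
\begin{equation}\label{main}
\int_\R\big(F^+(x)-F^-(x)\big)\frac{dx}{|E(x)|^2}\ge\frac1{a^2K(0,0)},
\end{equation}
and some such pair $T_a^\pm$ gives equality.
\end{theorem}

This contains \cite[Theorem 1]{LS}, which assumes in addition that $E$ has no
real zeros and that $B\notin\mc{H}(E)$. The application is the following
result, which is \cite[Theorem 2]{LS}.

\begin{theorem}\label{T2}
Every pair $F^\pm\in\mc{A}(2\pi)$ with $F^\pm(ia)=0$ and
$F^-\le x_+^0\le F^+$ on $\R$ satisfies
\begin{equation}\label{vanishing}
\int_\R\big(F^+(x)-F^-(x)\big)\,dx\ge\frac{\pi a}{\pi a-\tanh(\pi a)},
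\end{equation}
and some such pair $S_a^\pm$ gives equality.
\end{theorem}

In both theorems each member of the optimal pair is optimal by itself. For
instance, \eqref{main} with $F^-=T_a^-$ shows that $T_a^+$ minimizes
$\int(F^+-t_a)|E|^{-2}\,dx$ among all majorants $F^+\in\mc{A}(2\tau)$.

The difficulty lies in constructing $T_a^\pm$. In \cite{LS} the functions
$t_a$ and $1/B^2$ are written as Laplace transforms. The theory of P\'olya
frequency functions \cite{HW} then controls the sign changes of the inverse
transform of $1/B^2$ and of its first three derivatives, and the majorant and
the minorant are estimated separately on each half line. Carneiro and
Gon\c{c}alves \cite{CG} extended this method to a wide class of truncated
Laplace transforms. As they point out, $t_a$ fails the hypothesis (H3) that
their majorant requires.

Our construction uses no Laplace transforms or frequency functions. We split
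$(x^2+a^2)^{-1}$ into an entire function $G$ and a remainder whose truncation
is bounded trivially. We then approximate $\sgn(x)G(x)$ with an error given by
a Poisson integral. The two error bounds add up to exactly the optimal one, and
one estimate gives the majorant and the minorant together. The quadrature
formula used in \cite{LS} for Theorem \ref{T1} is not needed, nor is the
de Branges space built there for Theorem \ref{T2}.

Several ingredients are borrowed. Writing an interpolation error as the node
function times an integral over the imaginary axis goes back to Bernstein's
work on $|x|^p$ \cite{Be}; see also Ganzburg \cite{G} and Lubinsky \cite{L}.
Lemma \ref{poisson} is a version of this device. The function $G$ is the usual
interpolant of $(x^2+a^2)^{-1}$, cf.\ \cite{L,LS2}. Lower bounds by
factorization and the Cauchy--Schwarz inequality follow \cite{HV}, see also
\cite{CG}. Kelly \cite{K} uses reproducing kernels to impose conditions at a
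non-real point, and he credits Vaaler with the best majorant of the Kronecker
delta that vanishes at such a point. The lower bound in \eqref{vanishing} is an
instance of that problem. What appears to be new is the use of the splitting
\eqref{split} with the convexity bound \eqref{chord} to get the one-sided
inequalities.

Section \ref{interpolation} contains the construction. Theorem \ref{T1} is
proved in Section \ref{DBS} and Theorem \ref{T2} in Section \ref{PW}. No result
of \cite{LS} is used.

\section{Interpolation at zeros of even functions}\label{interpolation}

The first step approximates $\sgn(x)G(x)$, for an even entire function $G$,
with an error that vanishes at the real zeros of a second function $Q$.

\begin{lemma}\label{poisson}
Let $G,Q\in\mc{A}(\delta)$ be even and real entire. Suppose that $Q$ has no
zeros on the imaginary axis, and that $\varphi(y)=G(iy)/Q(iy)$ satisfies
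$|\varphi(y)|\le m$ for all real $y$. Then
\begin{equation}\label{S-def}
S(z)=\frac z\pi\int_\R\frac{G(z)-\varphi(y)Q(z)}{z^2+y^2}\,dy
\end{equation}
is a real entire function in $\mc{A}(\delta)$, and
\begin{equation}\label{S-error}
|\sgn(x)G(x)-S(x)|\le m\,|Q(x)|\qquad(x\in\R\setminus\{0\}).
\end{equation}
\end{lemma}

\begin{proof}
For each $y$ the numerator in \eqref{S-def} is even in $z$ and vanishes at
$z=iy$, so the integrand $g_y(z)$ is entire in $z$. Fix $r>0$, and let $M$ be
the maximum of $|G|+m|Q|$ on the disc $|z|\le r+2$. Since
$|z^2+y^2|\ge(|z|-|y|)^2$, we have for $|z|\le r$
\[
|g_y(z)|\le
\begin{cases}
M(|y|-r)^{-2}&\text{if }|y|\ge r+1,\\
M&\text{if }|y|<r+1.
\end{cases}
\]
The second case comes from the maximum principle on the disc $|z|\le r+2$. This
bound is independent of $z$ and has integral $(2r+4)M$ over $y\in\R$. Hence $S$
is entire and $|S(z)|\le r(2r+4)M$ for $|z|\le r$, which gives
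$S\in\mc{A}(\delta)$. Even real entire functions are real on the imaginary
axis, so $\varphi$ is real valued and $S$ is real entire.

For real $x\ne0$ we have $\frac1\pi\int_\R x(x^2+y^2)^{-1}dy=\sgn(x)$.
Therefore
\[
\sgn(x)G(x)-S(x)=\frac{Q(x)}\pi\int_\R\frac{x\,\varphi(y)}{x^2+y^2}\,dy,
\]
and \eqref{S-error} follows from $|\varphi|\le m$.
\end{proof}

\begin{proposition}\label{construction}
Let $k\in\mc{A}(\tau)$ be even, with $k(0)=1$ and only real zeros. Then $k$ is
real entire, and there are real entire functions $T^\pm\in\mc{A}(2\tau)$ such
that
\[
T^-\le t_a\le T^+\ \text{ on }\R\qquad\text{and}\qquad T^+-T^-=k^2/a^2.
\]
\end{proposition}

\begin{proof}
Hadamard's factorization gives $k(z)=\prod_\xi(1-z^2/\xi^2)$, where $\xi$ runs
over the positive zeros of $k$ with multiplicity. (The product may be finite or
empty.) Put $Q=k^2$. Then $Q\ge0$ on $\R$, and $1/Q(iy)=W(y^2)$ for real $y$,
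where
\[
W(u)=\prod_\xi\big(1+u/\xi^2\big)^{-2}\qquad(u\ge0).
\]
The function $W$ is positive and nonincreasing, and $W(0)=1$. It is convex
because $\log W$ is a sum of convex functions.

Let $c=W(a^2)=1/Q(\pm ia)$. Then $G(z)=(1-cQ(z))/(z^2+a^2)$ is an even real
entire function in $\mc{A}(2\tau)$, and
\begin{equation}\label{split}
\frac1{x^2+a^2}=G(x)+\frac{c\,Q(x)}{x^2+a^2}.
\end{equation}
On the imaginary axis, $-G/Q$ is the slope of a chord of $W$ with one endpoint
at $a^2$. By convexity the steepest such chord is the one ending at $0$, so
\begin{equation}\label{chord}
0\le\frac{G(iy)}{Q(iy)}=\frac{W(y^2)-W(a^2)}{a^2-y^2}\le\frac{1-c}{a^2}
\end{equation}
for real $y\ne\pm a$. The bounds persist at $y=\pm a$ by continuity. Thus Lemma
\ref{poisson} applies with $m=(1-c)/a^2$. With $S$ as in \eqref{S-def}, define
\[
T^\pm=\frac12\Big(G+S+\frac{c\pm1}{a^2}\,Q\Big).
\]
These functions are real entire, lie in $\mc{A}(2\tau)$, and satisfy
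$T^+-T^-=Q/a^2$.

Let $x\ne0$ be real. Multiplying \eqref{split} by $2x_+^0=1+\sgn(x)$ gives
$2t_a=(1+\sgn)G+2cQ\,t_a$ at $x$, and hence
\[
2t_a-T^+-T^-=(\sgn\cdot\,G-S)+c\,Q\cdot(2t_a-a^{-2}).
\]
By \eqref{S-error} and $0\le t_a\le a^{-2}$ we obtain
\[
|2t_a-T^+-T^-|\le\frac{1-c}{a^2}\,Q+\frac c{a^2}\,Q=T^+-T^-.
\]
This says that $T^-(x)\le t_a(x)\le T^+(x)$. Letting $x\to0+$ gives the same
at $x=0$.
\end{proof}

\section{Extremal functions in de Branges spaces}\label{DBS}

The lower bounds rest on two classical theorems about the logarithmic integral
$J(F)=\int_\R(1+x^2)^{-1}\log^+|F(x)|\,dx$.

\smallskip
\noindent\textsl{Krein's theorem} \cite[Theorems 6.17 and 6.18]{RR}. Let
$F\not\equiv0$ be entire. Then $F$ and $F^*$ both have bounded type in $\C^+$
if and only if $F$ has exponential type and $J(F)<\infty$. In that case the
least $\delta$ with $F\in\mc{A}(\delta)$ is $\max\{v(F),v(F^*)\}$.

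\smallskip
\noindent\textsl{Akhiezer's theorem} \cite[Appendix V]{Lev}. If
$D\in\mc{A}(2\tau)$ is nonnegative on $\R$ and $J(D)<\infty$, then $D=UU^*$ for
some $U\in\mc{A}(\tau)$.

\smallskip
The following consequence is standard, see \cite{HV}. We include its proof.

\begin{lemma}\label{factor}
Let $E$ be a Hermite--Biehler function of bounded type and mean type $\tau$.
Then $E\in\mc{A}(\tau)$. If $D\in\mc{A}(2\tau)$ is nonnegative on $\R$ and
$\int_\R D|E|^{-2}dx<\infty$, then $D=UU^*$ for some $U\in\mc{H}(E)$.
\end{lemma}

\begin{proof}
Since $|E^*/E|<1$ in $\C^+$, the function $E^*$ has bounded type and
$v(E^*)\le\tau$. By Krein's theorem, $E\in\mc{A}(\tau)$ and $J(E)<\infty$.

We may assume $D\not\equiv0$. The inequality
$\log^+D\le D|E|^{-2}+2\log^+|E|$ on $\R$ shows that $J(D)<\infty$. Akhiezer's
theorem gives $D=UU^*$ with $U\in\mc{A}(\tau)$, and $J(U)=J(D)/2<\infty$. By
Krein's theorem, $U$ and $U^*$ have bounded type and mean type at most $\tau$.
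So $U/E$ and $U^*/E$ have bounded type and mean type at most $0$. Finally,
$\|U\|_E^2=\int_\R D|E|^{-2}dx<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $B$ lies in $\mc{A}(\tau)$ by Lemma \ref{factor}. It is odd
because $E^*(z)=E(-z)$, and its zeros are real because $|E|\ne|E^*|$ off the
real line. Also $A(0)=E(0)\ne0$. By \eqref{kernel},
\[
K(0,z)=\frac{E(0)B(z)}{\pi z}.
\]
This does not vanish identically, so $K(0,0)=\|K(0,\cdot)\|_E^2>0$. Hence
$k(z)=K(0,z)/K(0,0)$ satisfies the hypotheses of Proposition
\ref{construction}. The resulting pair $T_a^\pm$ has
\[
\int_\R\big(T_a^+(x)-T_a^-(x)\big)\frac{dx}{|E(x)|^2}
=\frac{\|k\|_E^2}{a^2}=\frac1{a^2K(0,0)}.
\]

Now let $F^\pm$ be any pair as in the theorem, and put $D=F^+-F^-$. Then
$D\ge0$ on $\R$. Since $F^+(0)\ge a^{-2}$, and $F^-(0)\le0$ by continuity from
the left, we have $D(0)\ge a^{-2}$. We may assume that the integral in
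\eqref{main} is finite. Then $D=UU^*$ with $U\in\mc{H}(E)$, and the
Cauchy--Schwarz inequality gives
\[
a^{-2}\le|U(0)|^2=|\langle U,K(0,\cdot)\rangle_E|^2
\le K(0,0)\int_\R D(x)\,\frac{dx}{|E(x)|^2}.\qedhere
\]
\end{proof}

\section{Optimal functions for the vanishing condition}\label{PW}

For $E(z)=e^{-i\pi z}$, the space $\mc{H}(E)$ is the Paley--Wiener space
$\mc{A}(\pi)\cap L^2(\R)$. Its kernel is $K(w,z)=s(z-\bar w)$, where
$s(z)=\sin(\pi z)/(\pi z)$. Let $\mc{N}$ be the subspace of functions that
vanish at $ia$. Since $s(2ia)=s(ia)\cosh(\pi a)$, the function
\[
U_0(z)=s(z)-\frac{s(z+ia)}{\cosh(\pi a)}
\]
lies in $\mc{N}$. It differs from $K(0,\cdot)$ by a multiple of $K(ia,\cdot)$,
so
\begin{equation}\label{reproduce}
\langle U,U_0\rangle=U(0)\qquad(U\in\mc{N}).
\end{equation}
In particular,
\[
\kappa:=\|U_0\|^2=U_0(0)=1-\frac{\tanh(\pi a)}{\pi a}>0,
\]
and the right side of \eqref{vanishing} equals $1/\kappa$.

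\begin{proof}[Proof of Theorem \ref{T2}]
Let $F^\pm$ be as in the theorem, and put $D=F^+-F^-$. As before, $D\ge0$ on
$\R$ and $D(0)\ge1$, and we may assume that $D$ is integrable. By Lemma
\ref{factor}, $D=UU^*$ with $U$ in the Paley--Wiener space. Since $D(ia)=0$,
one of $U$ and $U^*$ lies in $\mc{N}$, and after exchanging them if necessary
it is $U$. Then \eqref{reproduce} gives
$1\le|U(0)|^2\le\kappa\int_\R D\,dx$, which is \eqref{vanishing}.

For the case of equality, let
\[
k(z)=\frac{U_0(z)}{\kappa\,(1+iz/a)}
=\frac a{\pi\kappa}\cdot
\frac{a\sin(\pi z)-z\tanh(\pi a)\cos(\pi z)}{z(z^2+a^2)}.
\]
The first expression shows that $k\in\mc{A}(\pi)$ and $k(0)=1$. The second,
which comes from the addition formula for $\sin\pi(z+ia)$, shows that $k$ is
even and real entire.

The zeros of $k$ are real, by the argument familiar from orthogonal
polynomials. Indeed, if $\zeta$ were a non-real zero, then $\bar\zeta$ would be
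another, and
\[
V(z)=\frac{z^2\,U_0(z)}{(z-\zeta)(z-\bar\zeta)}
=\kappa\,(1+iz/a)\,z^2\,\frac{k(z)}{(z-\zeta)(z-\bar\zeta)}
\]
would lie in $\mc{N}$. Then \eqref{reproduce} would give the contradiction
\[
0=V(0)=\langle V,U_0\rangle=\int_\R\frac{x^2|U_0(x)|^2}{|x-\zeta|^2}\,dx>0.
\]

Let $T^\pm$ be the functions that Proposition \ref{construction} attaches to
$k$, and put $S_a^\pm(z)=(z^2+a^2)T^\pm(z)$. These functions lie in
$\mc{A}(2\pi)$, vanish at $ia$, and satisfy $S_a^-\le x_+^0\le S_a^+$ on $\R$.
Finally,
\[
\int_\R\big(S_a^+(x)-S_a^-(x)\big)\,dx
=\int_\R\Big(1+\frac{x^2}{a^2}\Big)k(x)^2\,dx
=\frac{\|U_0\|^2}{\kappa^2}=\frac1\kappa.\qedhere
\]
\end{proof}

\end{document}
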